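\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\La}{\Lambda^\vee}
\newcommand{\pa}{\partial}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}

\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{A Formula of Two- and Three-Partition Hodge Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The moduli stack $\Mbar_{g,n}$ of stable curves carries the cotangent line
classes $\psi_1,\dots,\psi_n$ and the Chern classes
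$\lambda_1,\dots,\lambda_g$ of the Hodge bundle. Put
$\La_g(w)=\sum_i(-1)^i\lambda_iw^{g-i}$, and fix three weights with sum zero,
\[
w_1=\alpha,\qquad w_2=\beta=-1-\alpha,\qquad w_3=1,
\]
where $\alpha$ is a variable. Given partitions $\mu^1,\mu^2,\mu^3$ with $n$
parts in total, label the $i$-th marked point by a pair $(j_i,b_i)$, where
$b_i$ is a part of $\mu^{j_i}$. We call
\begin{equation}\label{eqn:G}
G_g=(-1)^g(-\alpha\beta)^{n-1}\La_g(\alpha)\La_g(\beta)\La_g(1)
\prod_{i=1}^n\frac{d_{j_i}(b_i)}{w_{j_i}(w_{j_i}-b_i\psi_i)}
\in H^*(\Mbar_{g,n})
\end{equation}
a \emph{three-partition Hodge class}. Here
\[
d_j(b)=\prod_{k=1}^{b-1}\Big(1+\frac{b\rho_j}{k}\Big),\qquad
(\rho_1,\rho_2,\rho_3)=(1/\alpha,\,1/\beta,\,\alpha).
\]
Let $G$ be the generating function of these classes, with a variable
$p_{j,b}$ for each label.

If $\mu^3$ is empty, the integrals of \eqref{eqn:G} are the two-partition
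Hodge integrals. Liu, Liu and Zhou \cite{LLZ2} proved a formula for them which
had been conjectured in \cite{Zho1}. It can be written as
\begin{equation}\label{eqn:LLZ}
\int\exp G=\exp\Big(\frac{\hbar C_1}{\alpha}+\frac{\hbar C_2}{\beta}\Big)
\exp\sum_{b\ge1}\Big(\frac{p_{1,b}+p_{2,b}}{2b\sinh(b\hbar/2)}
+\frac{p_{1,b}\,p_{2,b}}{b}\Big),
\end{equation}
where an integral over $\Mbar_{g,n}$ has weight $\hbar^{2g-2+n}$ and $C_j$ is
the cut-and-join operator in the variables $p_{j,b}$ (see Section
\ref{sec:zero}).

Formula \eqref{eqn:LLZ} computes only the zero-dimensional component of
\eqref{eqn:G}. We compute the whole class, and we allow the third partition.
The operator $\exp(\hbar C_j/w_j)$ is replaced by an ordered exponential
$\Phi_j$ of operators which glue on double ramification cycles. The last sum
in \eqref{eqn:LLZ} is replaced by a series $K$ of classes, given by the
explicit residue recursion \eqref{eqn:K}. Both $\Phi_j$ and $K$ are built from
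double ramification cycles, each multiplied by a power of at most one $\psi$
class, by gluing and forgetting points. No Hodge integral is needed as an
initial value.

\begin{Theorem}[formula of Hodge classes]\label{thm:main}
For three partitions, in every genus and every cohomological degree,
\begin{equation}\label{eqn:main}
\exp G=\Phi_1\Phi_2\exp K .
\end{equation}
\end{Theorem}

The dependence of $K$ on the partitions is much simpler than that of $G$. Write
the labels $(1,b)$ and $(2,b)$ as the integers $b$ and $-b$. The coefficients
of $K$ are then classes $K_g(a_1,\dots,a_n;c_1,\dots,c_m)$ on
$\Mbar_{g,n+m}$, where the $a_i$ are nonzero integers and the $c_i$ are the
parts of $\mu^3$.

\begin{Theorem}[polynomiality]\label{thm:poly}
Let $n\geq1$ and $2g-2+n+m>0$.
\begin{enumerate}
\item[(a)] $K_g(a;c)$ is a polynomial in $a_1,\dots,a_n,\alpha$, the same for
all signs of the $a_i$, of total degree at most $2g-2+\sum_i(c_i+1)$.
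\item[(b)] If $m=0$, then $K_g(a_1,\dots,a_n,0)=\pi^*K_g(a_1,\dots,a_n)$,
where $\pi$ forgets the last point.
\item[(c)] If $m=0$ and $g\ge2$, the degree $2g-2$ is attained both in
$\alpha$ and in $a_1$.
\end{enumerate}
\end{Theorem}

For two partitions, the stable part of $K$ is $0$ in genus zero and
$1-\lambda_1$ in genus one. In genus $g\geq 2$ it is determined, for all $n$,
by a single polynomial with coefficients in $H^*(\Mbar_{g,2g-2})$. The proof in
\cite{LLZ2} rests on the fact that certain relative invariants do not depend on
the weights. Part (c) shows that this independence fails for $K$ in positive
dimension.

The case of one partition in \eqref{eqn:LLZ} is the Mari\~no--Vafa formula
\cite{LLZ1,OP1}. The numerical formula has been extended to three partitions
\cite{LLLZ,MOOP,NT}, to arbitrary weights \cite{OP2,MOOP}, and to orbifolds
\cite{Zon,Ros}. Integrals with five Hodge classes are studied in \cite{GPS}.
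For cycles, the closest results that we know are the cycle-valued refinement
of the ELSV formula by Nesterov, Schimpf and Schmitt \cite{NSS}, and the master
relation between $\psi$ classes and $\lambda_g\DR_g$, formulated by Blot,
Lewa\'nski and Shadrin \cite{BLS1} and proved by Blot, Sauvaget and Shadrin
\cite{BSS}. To our knowledge \eqref{eqn:main} is new even for one partition.

For the proof, define a series $Z$ by $\exp G=\Phi_1\Phi_2\exp Z$. We must show
that $Z=K$. Localization gives the following substitute for independence of the
weights.

\begin{Theorem}[regularity]\label{thm:reg}
The coefficients of $Z$ have no pole at $\alpha=0$.
\end{Theorem}

This is a relation of the kind used in \cite{FP2,BSS}, and we obtain it from
the obstruction bundle of \cite{LLZ1}. The main new step is to determine $Z$
from it. We show that the positive and the negative values of one label of $Z$
give the expansions at $0$ and at $\infty$ of a single rational differential on
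$\bP^1$. This differential has at most two poles. Theorem \ref{thm:reg}
excludes one of them, and the principal part at the other gives the recursion.

Our operators are cycle-valued forms of those of Buryak and Rossi \cite{BR}.
The line $\bP^1$ is the framed mirror curve of \cite{BM,Zho2}, and the
recursion resembles that of Eynard and Orantin \cite{EO}, with the residue
taken at a puncture. We work in rational cohomology, where the results we need
from \cite{BSSZ} are stated, and make no claim in the Chow ring. The recursion
for $K$ terminates, but we have not summed it in closed form.

Section \ref{sec:formula} defines the terms of \eqref{eqn:main}, and derives
Theorem \ref{thm:poly} and \eqref{eqn:LLZ} from Theorem \ref{thm:main}. Section
\ref{sec:DR} contains two identities for double ramification cycles. Section
\ref{sec:curve} expresses $G$ by residues. Theorem \ref{thm:main} is deduced
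from Theorem \ref{thm:reg} in Section \ref{sec:proof}, and Theorem
\ref{thm:reg} is proved in Section \ref{sec:loc}.

\section{The Formula}\label{sec:formula}

\subsection{Partitions and gluing}
Cohomology is taken in even degrees, with coefficients in $\bQ(\alpha)$, and is
identified with homology. The spaces $\Mbar_{0,1}$ and $\Mbar_{0,2}$ are
points. We call these two unstable cases the \emph{disk} and the
\emph{cylinder}.

Labelled marked points are called \emph{legs}. A leg with label $(j,b)$ has
\emph{kind} $j$. Legs of kinds $1$ and $2$ are \emph{signed}, and their labels
are also written $b$ and $-b$. A \emph{type} consists of a genus $g$ and a set
of $n\ge1$ legs. It is stable if $\chi=2g-2+n$ is positive.

A \emph{connected series} $F$ assigns to each type a class on $\Mbar_{g,n}$,
compatibly with permutations of the legs. We write
\[
F=\sum_{g,n}\frac1{n!}\sum_{l_1,\dots,l_n}F_g(l_1,\dots,l_n)\,
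p_{l_1}\cdots p_{l_n},
\]
where a class and its list of labels are taken up to simultaneous permutation.
Products of such terms stand for disjoint unions of curves. They span a
commutative algebra, graded by $\chi$ and by the sum of the parts, with
finite-dimensional graded pieces. Let $\cF$ be its completion.

A connected graph $\Gamma$ with at least one leg defines a map
$\iota_\Gamma:\prod_v\Mbar_{g_v,n_v}\to\Mbar_{g,n}$, which glues and then
stabilizes. Unstable vertices are allowed: attaching a disk to a point forgets
that point, and a cylinder is contracted. To \emph{glue} classes is to push
forward their product by $\iota_\Gamma$. Gluing is associative, and $\chi$ is
additive under it.

\subsection{Generating functions of Hodge classes}
The connected series $G$ is given by \eqref{eqn:G} on stable types. The usual
conventions $\int_{\Mbar_{0,1}}(1-z\psi)^{-1}=z^{-2}$ and
$\int_{\Mbar_{0,2}}(1-z\psi_1)^{-1}(1-z'\psi_2)^{-1}=(z+z')^{-1}$ give
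\begin{equation}\label{eqn:G0}
G_0((j,b))=\frac{d_j(b)}{b^2},\qquad
G_0((i,a),(j,b))=\frac{-\alpha\beta\,d_i(a)d_j(b)}{w_i^2w_j^2\,(a/w_i+b/w_j)}.
\end{equation}
In $G$, $K$ and $Z$ we keep only types with at least one signed leg. Nothing is
lost, since the other classes \eqref{eqn:G} are obtained from those with legs
of kind $1$ only by exchanging $w_1$ with $w_3$ and rescaling the weights.

\subsection{Generating functions of double ramification cycles}\label{sec:Phi}
For integers $b_i$ with sum zero, $\DR_h(b_1,\dots,b_n)$ is the push-forward to
$\Mbar_{h,n}$ of the virtual class of rubber maps to $\bP^1$ with contact
orders $b_i$. It has codimension $h$, and $\DR_0=1$. We call $b_i$ the
\emph{order} of the $i$-th point.

We use the following known facts. In them $\pi$ forgets the last point, and
$\sigma$ is the section of $\pi$ given by the point with index $0$.

\begin{enumerate}
\item[(D1)] $\DR_h(b)$ is an even polynomial in $b$ of degree at most $2h$
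(\cite{Pix}; see also \cite{Spe}).
\item[(D2)] $\DR_h(b,0)=\pi^*\DR_h(b)$, and
$\sigma^*\DR_h(b_0,b,u)=\DR_h(b_0+u,b)$. These are standard consequences of the
formula of \cite{JPPZ}.
\item[(D3)] The polynomial $\pi_*\DR_h(-u-\sum b_i,b,u)$ is divisible by $u^2$
\cite[Proposition 2.12]{BLS2}.
\item[(D4)] If $b_0\ne0$, then \cite[Theorem 4]{BSSZ}
\[
\chi\,b_0\psi_0\DR_h(b)=\sum\pm\chi'\,\frac{k_1\cdots k_p}{p!}\,
\iota_*\big(\DR_{h_1}(b_I,-k)\times\DR_{h_2}(b_J,k)\big).
\]
The sum is over splittings into two stable vertices joined by $p\geq 1$ ordered
edges with orders $k_i>0$. The number $\chi$ refers to the whole curve, and
$\chi'$ to the vertex not containing the point $0$. The sign is $+$ if $0\in I$
and $-$ if $0\in J$.
\item[(D5)] The virtual class of rubber maps whose domain has at least two
stable connected components pushes forward to zero on the product of the moduli
spaces of curves \cite[Lemma 2.3]{BSSZ}.
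\end{enumerate}

Let $j\in\{1,2\}$. A symmetric family of classes $A(b_1,\dots,b_n)$ on
$\Mbar_{h,n}$, indexed by nonzero integers, defines an operator $[A]_j$ on
$\cF$ as follows. Adjoin a vertex carrying $A(b)$. Each of its points with
$b_i<0$ becomes a leg $(j,-b_i)$. Its points with $b_i>0$ are glued in all
possible ways to distinct existing legs $(j,b_i)$, with a factor $b_i$ for
each. Then sum over $b$ and divide by $n!$. Put
\[
D_j(s)=\sum_{n\ge2,\ 2h-2+n>0}s^{2h-2+n}\,[\DR_h(b_1,\dots,b_n)]_j ,
\]
where $b$ has sum zero, and define
\begin{equation}\label{eqn:Phi}
\Phi_j=\sum_{k\ge0}w_j^{-k}\int_{0<s_1<\dots<s_k<1}
D_j'(s_1)\cdots D_j'(s_k)\,ds_1\cdots ds_k .
\end{equation}
The operator $D_j$ preserves the sum of the parts and increases $\chi$, so each
coefficient is a finite sum. The inverse of $\Phi_j$ is $S_j=S_j(1)$, where
\begin{equation}\label{eqn:S}
S_j'(s)=-w_j^{-1}D_j'(s)S_j(s),\qquad S_j(0)=1 .
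\end{equation}
Operators with different $j$ commute.

For a connected series $F$, the series $S_j\exp F$ is a sum over graphs whose
adjoined vertices are partially ordered. The coefficient of a graph is the
integral of $\prod_v(-w_j^{-1})\,d(s_v^{\chi_v})$ over the part of the unit
cube compatible with the order. This is multiplicative for disjoint unions, so
$S_j\exp F$ is the exponential of the sum over connected graphs. In particular
\[
\exp Z=S_1S_2\exp G
\]
defines a connected series $Z$.

\subsection{The series $K$}\label{sec:K}
The unstable terms are
\begin{equation}\label{eqn:K0}
K_0(a)=\frac1{a^2},\qquad K_0(a,b)=\frac{\delta_{a+b,0}}{|a|},\qquad
K_0(a;c)=\frac1{c!}\prod_{k=1}^{c-1}(a+c\alpha+k).
\end{equation}
Put
\[
X=e^t,\qquad y(t)=-\log(1-e^t),\qquad x(t)=\alpha t-y(t).
\]
For $2h-1+\ell>0$ and $k\geq 0$, define a class on $\Mbar_{h,1+\ell}$ by
\begin{equation}\label{eqn:V}
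V_{h,k}(b_1,\dots,b_\ell;t)=\sum_{m\ge0}\frac1{m!}\sum_{r_1,\dots,r_m\ge2}
\pi_{m*}\big(\psi_0^k\,\DR_h^{r}(b)\big)\prod_{i=1}^my^{(r_i)}(t).
\end{equation}
Here $\DR_h^r(b)$ is the coefficient of $u_1^{r_1}\cdots u_m^{r_m}$ in
$\DR_h(-\sum b_i-\sum u_i,b,u)$, the first point has index $0$, and $\pi_m$
forgets the last $m$ points. By (D1) the sum is finite, and it vanishes for
large $k$.

Fix a stable type of genus $g$. Choose a signed leg, with label $a$, and call
it the \emph{root}. Let $a_i$, $i\in I$, be the other signed labels. A
\emph{star} is a connected graph of this type such that:
\begin{itemize}
\item one vertex, the \emph{centre}, is stable and carries the root, a subset
$I_0\subset I$, and no leg of kind $3$;
\item every edge joins the centre to another vertex;
\item every other vertex is stable, or is a cylinder with one edge and one leg
of kind $3$.
\end{itemize}
Write $h$ for the genus of the centre. Define
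\begin{equation}\label{eqn:f}
f_k(t)=\sum_{\text{stars }\Gamma}\frac{\prod_{i\in I_0}X^{-a_i}}{|\Aut\Gamma|}
\sum_{b:E(\Gamma)\to\bZ_{>0}}\ \prod_{e}b_eX^{b_e}\;
\iota_{\Gamma*}\Big(V_{h,k}(-a_{I_0},b;t)\times\prod_vK_v\Big).
\end{equation}
The last product is over the vertices other than the centre, and $K_v$ is the
coefficient of $K$ for the type of $v$, each edge $e$ being labelled $b_e$.
Finally put
\begin{equation}\label{eqn:K}
\Psi=\sum_{k\ge0}\Big(\frac1{x'}\frac d{dt}\Big)^k\frac{f_k}{x'},\qquad
K_g(a,a_I;c)=\Res_{t=0}\,e^{-at}\,\Psi(t)\,dt .
\end{equation}

Since the centre is stable, each $K_v$ has smaller $\chi$ than the given type.
By induction $K_v$ is a polynomial in its signed labels and $\alpha$. Hence
\eqref{eqn:f} sums to a rational function of $X$ with poles in
$\{0,1,\infty\}$, and \eqref{eqn:K} is again a polynomial. The proof of Theorem
\ref{thm:main} will show that the result does not depend on the choices of
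roots.

\begin{example}
We have $\DR_1(0)=-\lambda_1$ and $\DR_1(-u,u)=u^2\psi_0-\lambda_1$. So in
genus one with one leg, $f_0=y''-\lambda_1$ and $f_1=\lambda_1y''$. Since
$y''=t^{-2}+O(1)$ and $1/x'=t+O(t^2)$, we get $K_1(a)=1-\lambda_1$. For $a=1$,
formula \eqref{eqn:main} reads
\[
G_1(1)=K_1(1)+\alpha^{-1}\pi_*\DR_1(1,-1)=1-\lambda_1+\alpha^{-1}.
\]
This agrees with \eqref{eqn:G}, because $\psi_1=\lambda_1$ on $\Mbar_{1,1}$.
\end{example}

In the rest of Section \ref{sec:formula} we assume Theorem \ref{thm:main}.

\subsection{Dimension zero}\label{sec:zero}
Let $\mu^3$ be empty, and apply the homomorphism $\int$ to \eqref{eqn:main}.
The only zero-dimensional cycle in $D_j$ is $\DR_0$ with three points. Hence
$D_j(s)$ becomes $s\hbar C_j$ and $\Phi_j$ becomes $\exp(\hbar C_j/w_j)$, where
\[
C_j=\frac12\sum_{a,b\geq1}\Big((a+b)p_{j,a}p_{j,b}\frac{\pa}{\pa p_{j,a+b}}
+ab\,p_{j,a+b}\frac{\pa^2}{\pa p_{j,a}\pa p_{j,b}}\Big).
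\]

When $w_3$ is restored as a variable, the prefactor in \eqref{eqn:G} is
$(-w_1w_2w_3)^{n-1}$ and $\int G_g$ is homogeneous of degree zero. So for a
stable type, $\int G_g$ tends to its value at the weights $(1,-1,0)$ as
$\alpha\to\infty$. This value is $0$ for $n\ge2$. For $n=1$, Mumford's relation
$\La_g(1)\La_g(-1)=(-1)^g$ shows that it is
\begin{equation}\label{eqn:lg}
(-1)^ga^{2g-2}\int_{\Mbar_{g,1}}\lambda_g\psi_1^{2g-2}.
\end{equation}
The operators $\exp(\hbar C_j/w_j)$ tend to the identity, so $\int K_g$ has the
same limit. It is a polynomial in $\alpha$, so it equals that limit. Now
\eqref{eqn:LLZ} follows from the formula
$1+\sum_{g\ge1}t^{2g}\int\lambda_g\psi_1^{2g-2}=(t/2)/\sin(t/2)$ of \cite{FP1}.

To compare with the notation of \cite{LLZ2}, substitute
\[
\tau=\beta/\alpha,\qquad\hbar=-\sqrt{-1}\lambda,\qquad
p_{1,b}=(-1)^bp_b^+,\qquad p_{2,b}=(-1)^bp^-_b .
\]
Then $1/\alpha=-1-\tau$ and $1/\beta=-1-\tau^{-1}$. The left side of
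\eqref{eqn:LLZ} becomes their $G^\bullet$. The right side solves their
cut-and-join equation with their initial value at $\tau=-1$, so it is their
$R^\bullet$.

\begin{remark}
Any class $\Omega=\exp\sum_ks_k\,\mathrm{ch}_{2k-1}(\mathbb E)$, with
$\mathbb E$ the Hodge bundle, is multiplicative under all the maps
$\iota_\Gamma$. By the projection formula, Theorem \ref{thm:main} also holds
for $\Omega G$ if $\DR_h$ is replaced by $\Omega\,\DR_h$ in \eqref{eqn:Phi} and
\eqref{eqn:V}. In particular, $\La_g(1)$ may be replaced by any product of
factors $w^{-g}\La_g(w)$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:poly}}
(a) Give degree $1$ to $\alpha$ and to the signed labels, and degree $-1$ to
$t$. Thus a Laurent series has degree at most $d$ if its coefficient of $t^i$
is a polynomial of degree at most $d+i$. The series
\[
e^{-at},\qquad 1/x',\qquad y^{(r)},\qquad \textstyle\sum_{b>0}b^re^{bt}
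\]
have degrees at most $0,-1,r,r+1$, and $d/dt$ raises the degree by at most one.

Let $N=\sum(c_i+1)$, and let $e_v$ be the number of edges at $v$. The claimed
bound holds for $K_0(a;c)$. By (D1) and induction, $f_k$ has degree at most
\[
2h+\sum_v(2g_v-2+2e_v)+N=2g+N .
\]
So $\Psi$ has degree at most $2g+N-1$, and the residue has degree at most
$2g+N-2$.

(b) We use induction on $\chi$. By (a), stable vertices of genus zero
contribute $K_v=0$, so we may assume that all vertices other than the centre
have positive genus. Consider the stars with an extra leg labelled $0$.

If the extra leg lies on a vertex $v$ other than the centre, it replaces $K_v$
by $\pi^*K_v$. If it lies on a centre which is stable without it, then (D2) and
\begin{equation}\label{eqn:psi}
\psi_0^k=\pi^*\psi_0^k+\sigma_*\psi_0^{k-1}
\end{equation}
show that it replaces $V_{h,k}$ by $\pi^*V_{h,k}+\sigma_*V_{h,k-1}$. Terms with
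index $-1$ are zero here. Together these stars give $\pi^*f_k+\sigma_*f_{k-1}$.

One star remains. Its centre has genus zero and carries the root, the extra leg
and one edge. It adds $\sigma_*\kappa'$ to $f_0$, where
$\kappa=\sum_{b>0}K_g(b,a_I)e^{bt}$. So the new function $\Psi$ is
\[
\pi^*\Psi+\sigma_*\frac{(\Psi+\kappa)'}{x'} .
\]
Since $\sum_{b>0}b^re^{bt}$ has the principal part $(d/dt)^r(-1/t)$, we have
$\Res_{t=0}e^{-at}\kappa\,dt=-K_g(a,a_I)$ for all $a$. By \eqref{eqn:K},
$\Psi+\kappa$ is therefore regular at $t=0$, and the second term does not
contribute to the residue.

(c) By (b) we may take $n=1$. The integral \eqref{eqn:lg} is a nonzero multiple
of $a^{2g-2}$. Next, $K_g(1)=Z_g(1)$ is obtained by attaching chains of cycles
$\DR_h(1,-1)$ to the classes $G_{g'}(1)$. Every term with a nonempty chain is
supported on the boundary or is a multiple of $\pi_*\DR_g(1,-1)$, which has
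codimension $g-1>0$. So the coefficient of the fundamental class in $K_g(1)$ is
the same as in $G_g(1)$, namely $\alpha^{g-2}(1+\alpha)^g$. \qed

\section{Double ramification cycles and the operators $S_j$}\label{sec:DR}

\subsection{A conjugation formula}
A \emph{rooted} series is defined like an element of $\cF$, except that one
component has an additional unlabelled point $0$, the root. This component need
not have any legs. Our operators act on rooted series, and never glue anything
to the root.

For $j\in\{1,2\}$ and $a\neq0$ we define a map $J_{j,a}$ from $\cF$ to rooted
series. If $a>0$, it turns a leg $(j,a)$ into the root in all possible ways,
with a factor $a$. If $a<0$, it adjoins a cylinder carrying the root and a leg
$(j,-a)$. With $z=a/w_j$, put
\[
H_{j,a}(s)=J_{j,a}+\sum_{2h-1+n>0}s^{2h-1+n}
\Big[\frac{z\,\DR_h(-a,b_1,\dots,b_n)}{1-z\psi_0}\Big]_j,
\qquad H_{j,a}=H_{j,a}(1).
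\]
The point of order $-a$ is the root, and the other points are treated as in
Section \ref{sec:Phi}. The next statement is a form of the recursion of
\cite{BR}.

\begin{proposition}\label{pro:conj}
$S_jJ_{j,a}=H_{j,a}S_j$.
\end{proposition}

\begin{proof}
Drop the indices and write $H(s)=J+\sum_{k\geq0}w^{-k-1}Y_k(s)$, so that $Y_k$
adjoins the classes $a^{k+1}\psi_0^k\DR_h(-a,b)$.

In a commutator, the terms in which the two operations do not interact cancel.
For either sign of $a$, the remaining terms of $[J,D']$ turn a point of order
$-a$ on the adjoined vertex into the root, with a factor $a$. Thus
$Y_0'=[J,D']$.

For $k\geq1$, the remaining terms of $[Y_{k-1},D']$ are the two-vertex graphs
of (D4). The vertex containing $b_I$ is the one adjoined first, and the
derivative in $D'$ supplies the factor $\chi'$. So (D4) with $b_0=-a$,
multiplied by $-a^k\psi_0^{k-1}$, gives $Y_k'=[Y_{k-1},D']$.

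Hence $H'=w^{-1}[H,D']$. By \eqref{eqn:S}, $S(s)^{-1}H(s)S(s)$ is constant, and
it equals $J$ at $s=0$.
\end{proof}

\subsection{Sum over disks}
We will use the following elementary fact. If $P$ is a polynomial with
$P(0)=0$, then
\begin{equation}\label{eqn:two}
\sum_{b>0}P(b)X^b\qquad\text{and}\qquad-\sum_{b<0}P(b)X^b
\end{equation}
are the expansions at $0$ and at $\infty$ of the same rational function.

\begin{lemma}\label{lem:disk}
Let $2h-1+\ell>0$. For either sign we have, as series in $X^{\pm1}$,
\begin{multline*}
\sum_{m\ge0}\frac1{m!}\sum_{u_1,\dots,u_m>0}
\pi_{m*}\frac{z\,\DR_h(-\sum b_i-\sum u_i,b,u)}{1-z\psi_0}
\prod_{i=1}^m\frac{X^{\pm u_i}}{u_i}\\
=(1-X^{\pm1})^{-z}\sum_{k\geq0}z^{k+1}V_{h,k}(\pm b;t).
\end{multline*}
\end{lemma}

\begin{proof}
Expand $\DR_h$ in monomials $\prod u_i^{r_i}$.

If $r_i=0$, the coefficient is pulled back under the map forgetting the
corresponding point, by (D2). By \eqref{eqn:psi}, forgetting that point
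multiplies the expression by $z$. Summing over all such points gives the factor
$\exp(z\sum_{u>0}X^{\pm u}/u)=(1-X^{\pm1})^{-z}$.

If $r_i=1$, forget the corresponding point first. The two terms of
\eqref{eqn:psi} give zero, by (D3) and (D2) respectively.

For $r\ge2$ we have $\sum_{u>0}u^{r-1}X^u=y^{(r)}$, which proves the formula
with the upper sign. For the lower sign, use (D1) to reverse all the orders. By
\eqref{eqn:two}, $\sum_{u>0}(-u)^rX^{-u}/u$ is the expansion of $y^{(r)}$ at
$\infty$.
\end{proof}

\section{Hodge classes as residues}\label{sec:curve}

\subsection{The curve}
On the line $\bP^1$ over $\bQ(\alpha)$ with coordinate $X$, we have $dt=dX/X$
and
\[
dx=\frac{\alpha+\beta X}{X(1-X)}\,dX .
\]
This differential has simple poles at $q_1=0$, $q_2=\infty$, $q_3=1$, and a
simple zero at $X_*=-\alpha/\beta$. Take the local coordinates $T_1=X$,
$T_2=1/X$, $T_3=1-X$, and put $\epsilon_1=1$, $\epsilon_2=\epsilon_3=-1$. For
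$a\in\bZ$ and a Laurent differential $\eta$ at $q_j$, define
\[
E_{j,a}=T_j^{-a}(1-T_j)^{-a\rho_j},\qquad
\br{\eta}_{j,a}=\epsilon_j\Res_{q_j}E_{j,a}\,\eta .
\]
Since $E_{j,a}$ has order exactly $-a$, the numbers $\br{\eta}_{j,a}$,
$a\in\bZ$, determine $\eta$.

One checks that $dE_{j,a}=-(a/w_j)E_{j,a}\,dx$. So the operator
$\cD\eta=d(\eta/dx)$ satisfies
\begin{equation}\label{eqn:parts}
\br{\cD\eta}_{j,a}=\frac a{w_j}\br{\eta}_{j,a}.
\end{equation}

For $b>0$, let $P_{j,b}$ be a rational function whose only pole is $q_j$, with
the same principal part as $E_{j,b}$. Put
\[
\xi=\frac{-1}{\beta(\alpha+\beta X)},\qquad
B_{j,b}=-\frac{\epsilon_j}b\,dP_{j,b}.
\]

\begin{lemma}\label{lem:res}
For $a>0$ we have
\[
\br{d\xi}_{i,a}=a\,d_i(a)/w_i^2,\qquad
\br{B_{j,b}}_{i,a}=a\,G_0((i,a),(j,b)).
\]
For $a\le0$ we have $\br{d\xi}_{i,a}=0$ and
$\br{B_{j,b}}_{i,a}=\delta_{ij}\delta_{a,-b}$.
\end{lemma}

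\begin{proof}
For $a\le0$ the series $E_{i,a}$ is regular at $q_i$. So the only residue which
can be nonzero is
$-b^{-1}\Res_{q_j}E_{j,a}\,dE_{j,b}=\delta_{a,-b}$.

Let $a>0$ and $z=a/w_i$. By \eqref{eqn:parts},
$\br{d\xi}_{i,a}=z\br{\xi\,dx}_{i,a}$. Moreover
\[
\epsilon_i\,\xi\,dx=-\frac{dT_i}{\beta T_i(1-T_i)}\quad(i=1,3),\qquad
\epsilon_2\,\xi\,dx=\frac{dT_2}{\beta(1-T_2)} .
\]
The coefficients of $T^{a-1}$ and $T^a$ in $(1-T)^{-a\rho_i-1}$ are $d_i(a)$
and $(1+\rho_i)d_i(a)$. For $i=1,3$ we have $1+\rho_i=-\beta/w_i$. The first
formula follows.

Put $P=P_{j,b}$ and $z'=b/w_j$. The function $dP/dx+z'P$ is regular at $q_j$,
because $d/dx+z'$ kills $E_{j,b}$. Its only possible pole is a simple one at
$X_*$. So there are constants $A,A'$ with
\[
dP+z'P\,dx=A\,\xi\,dx+A'\,dx .
\]
Since $\br{dx}_{i,a}=0$, equation \eqref{eqn:parts} gives
$\br{dP}_{i,a}=A\br{d\xi}_{i,a}/(z+z')$. By the residue theorem,
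\[
\epsilon_j\br{d\xi}_{j,b}=\Res_{q_j}P\,d\xi=\Res_{X_*}\xi\,dP
=A\Res_{X_*}\xi^2dx=\frac A{\alpha\beta}.
\]
Substituting this value of $A$ and comparing with \eqref{eqn:G0} gives the
second formula.
\end{proof}

\subsection{The differential $\omega$}
We define a connected rooted series $\omega$ whose coefficients are exact
rational differentials. On the rooted disk it is zero. On the cylinder with the
root and a leg $(j,b)$ it is $B_{j,b}$. On a stable rooted type with $n\geq0$
legs it is
\[
(-1)^g(-\alpha\beta)^{n}\La_g(\alpha)\La_g(\beta)\La_g(1)
\prod_{i=1}^n\frac{d_{j_i}(b_i)}{w_{j_i}(w_{j_i}-b_i\psi_i)}
\sum_{k\ge0}\psi_0^k\,\cD^kd\xi .
\]
The only pole of $\cD^kd\xi$ is $X_*$.

Let $O_{j,a}$ be the rooted disk multiplied by $d_j(a)/a$ if $a>0$, and zero if
$a<0$. Lemma \ref{lem:res} and \eqref{eqn:parts} give
\begin{equation}\label{eqn:JG}
J_{j,a}\exp G=\big(O_{j,a}+\br{\omega}_{j,a}\big)\exp G
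\qquad(j=1,2,\ a\ne0).
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The basic identity}
By the graph expansion of Section \ref{sec:Phi}, we have
$S_1S_2(\omega\exp G)=\tilde\omega\exp Z$, where $\tilde\omega$ is the sum over
connected graphs containing the root. Apply $S_1S_2$ to \eqref{eqn:JG} and use
Proposition \ref{pro:conj}. This gives
\begin{equation}\label{eqn:basic}
\exp(-Z)\,H_{j,a}\exp Z=O_{j,a}+\br{\tilde\omega}_{j,a}
\qquad(j=1,2,\ a\neq0).
\end{equation}

Each coefficient of $\tilde\omega$ is a finite linear combination of the
differentials occurring in $\omega$, so it is exact. We need three further
properties.
\begin{enumerate}
\item[(i)] On the cylinder with a leg $(3,c)$, we have $\tilde\omega=B_{3,c}$.
\item[(ii)] On a cylinder with a signed leg, its poles lie in $\{0,\infty\}$.
\item[(iii)] On a stable type, its poles lie in $\{0,\infty,X_*\}$.
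\end{enumerate}
Indeed, the components carrying $B_{3,c}$ have no signed leg, so nothing is
glued to them, and they are the only ones with a pole at $1$. Every adjoined
vertex creates at least one signed leg. Therefore a component with a signed leg
keeps one, and a stable component stays stable.

The left side of \eqref{eqn:basic} is a sum over graphs. Apart from the term
$J_{j,a}$, each has a central vertex coming from $H_{j,a}$, to which
coefficients of $Z$ are attached. Give each point of order $b$ on the central
vertex, other than the root, a factor $T_j^b$. The condition that the root has
order $-a$ then amounts to taking the coefficient of $T_j^a$. Note that for a
Laurent series $\phi$ and $z=a/w_j$,
\begin{equation}\label{eqn:coef}
[T_j^a]\,(1-T_j)^{-z}\phi=\br{\phi\,dt}_{j,a}\qquad(j=1,2).
\end{equation}

\subsection{Disks}
Take the coefficient of the rooted disk in \eqref{eqn:basic}, for $a>0$. Only
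disks are attached to the central vertex, and
$\int_{\Mbar_{0,n}}(1-z\psi_0)^{-1}=z^{n-3}$. We obtain
\[
\frac1z\,[T^a]\exp\Big(z\sum_{b>0}bZ_0((j,b))T^b\Big)=\frac{d_j(a)}a .
\]
These equations determine the numbers $Z_0((j,b))$ successively. They are
satisfied by $1/b^2$, since $z^{-1}[T^a](1-T)^{-z}=d_j(a)/a$. So $Z_0(a)=1/a^2$
for all $a\ne0$.

\subsection{Cylinders}
Now fix any other rooted type, and write $Z(b)$ for the coefficient of $Z$
obtained by giving the root the signed label $b$. Group the graphs according to
what remains when the attached disks are removed.

If the remaining central vertex is unstable, it has genus zero and exactly one
point besides the root. The sum over disks then gives the factor
$(1-T_j)^{-z}$, whose constant term accounts for $J_{j,a}$. By
\eqref{eqn:coef}, these graphs contribute $\br{\theta_j}_{j,a}$, where
\[
\theta_1=\sum_{b>0}bZ(b)X^b\,dt,\qquad\theta_2=\sum_{b>0}bZ(-b)X^{-b}\,dt .
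\]
There is one exception. If the type is a cylinder whose leg has kind $j$ and
signed label $a_1$, the leg may be created by $H_{j,a}$ itself, and we must add
$X^{-a_1}dt$ to $\theta_j$.

For a cylinder there are no other graphs. So
$\br{\theta_j}_{j,a}=\br{\tilde\omega}_{j,a}$ for $a\neq0$. The same holds for
$a=0$, where both sides vanish. Hence $\theta_1$ and $\theta_2$ are the
expansions of $\tilde\omega$ at $0$ and $\infty$.

If the leg has signed label $a_1$, then (ii) shows that
$\tilde\omega-X^{-a_1}dt$ has no pole, so it is zero. This gives
$Z_0(a,a_1)=\delta_{a+a_1,0}/|a|$.

If the leg is $(3,c)$, then $\tilde\omega=B_{3,c}$ has its only pole at $1$.
Whenever $\theta_1,\theta_2$ are the expansions of a rational differential
$\theta$ with no pole other than $1$, the residue theorem gives
\begin{equation}\label{eqn:invert}
aZ(a)=-\Res_{X=1}X^{-a}\theta
\end{equation}
for both signs of $a$. In the present case, integration by parts yields
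\[
Z_0(a;c)=\frac1c\,[T^{c-1}](1-T)^{-a-c\alpha-1}=K_0(a;c).
\]
Thus $Z=K$ on all unstable types.

\subsection{Stable types}
Let the type be stable, and assume that $Z=K$ for all smaller $\chi$. Consider
the graphs whose central vertex is stable after the disks are removed.

By \eqref{eqn:K0}, a cylinder with two signed legs has one leg of each kind, so
it can be attached to the central vertex only once. It converts a point of
order $b>0$ into a leg of the other kind, with the factor $b\cdot b^{-1}=1$.
Contract these cylinders. A leg with signed label $a_i$, of either sign, can
then lie on the central vertex. It has order $-a_i$ if $j=1$, and order $a_i$
if $j=2$. In both cases its factor is $X^{-a_i}$. The resulting graphs are
exactly the stars, and $Z=K$ on their other vertices by induction.

For $j=1$, Lemma \ref{lem:disk} and \eqref{eqn:coef} show that the stars
contribute $\sum_kz^{k+1}\br{f_k\,dt}_{1,a}$, with $f_k$ as in \eqref{eqn:f}.

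For $j=2$, use the lower sign in Lemma \ref{lem:disk}. We obtain \eqref{eqn:f}
with each sum $\sum_{b_e>0}b_eX^{b_e}(\cdots)$ replaced by
$-\sum_{b_e<0}b_eX^{b_e}(\cdots)$. The summands are the same polynomials in
$b_e$. By \eqref{eqn:two}, we get the expansion at $\infty$ of the same
rational function $f_k$.

Since $\sum_k\cD^{k+1}(f_k\,dt)=d\Psi$, equations \eqref{eqn:parts} and
\eqref{eqn:basic} give
\[
\br{\theta_j+d\Psi}_{j,a}=\br{\tilde\omega}_{j,a}\qquad(j=1,2).
\]
This also holds for $a=0$, where both sides vanish. So $\theta_1$ and
$\theta_2$ are the expansions at $0$ and $\infty$ of the rational differential
\[
\theta=\tilde\omega-d\Psi .
\]
In particular $\theta$ is regular at $0$ and $\infty$, and its poles lie in
$\{1,X_*\}$.

We claim that $X_*$ is not a pole. Apply any linear functional on
$H^*(\Mbar_{g,n};\bQ)$ to the coefficients. Partial fractions give
\[
bZ(b)=P_1(b)+P_2(b)\Big(\frac{1+\alpha}{\alpha}\Big)^b\qquad(b>0),
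\]
where $P_1,P_2\in\bQ(\alpha)[b]$ come from the principal parts at $1$ and
$X_*$. A nonzero element of $\bQ(\alpha)[b]$ has the same order at $\alpha=0$
for all but finitely many integers $b$. So if $P_2\neq0$, then $Z(b)$ has a
pole at $\alpha=0$ for large $b$. This contradicts Theorem \ref{thm:reg}, and
the claim follows.

We may therefore apply \eqref{eqn:invert}. By (iii), $\tilde\omega$ is regular
at $1$. Hence for every $a\ne0$,
\[
aZ(a)=\Res_{X=1}X^{-a}\,d\Psi=a\Res_{t=0}e^{-at}\Psi\,dt .
\]
Thus $Z(a)$ is given by \eqref{eqn:K}, whichever signed leg is chosen as the
root. This completes the induction. \qed

\section{Proof of Theorem \ref{thm:reg}}\label{sec:loc}

\subsection{Reduction to $S_1$}
Let $G'$ be the part of $G$ on types with a leg of kind $1$. Then
\[
\exp Z=S_2\big(\exp(G-G')\,S_1\exp G'\big).
\]
The coefficients of $S_2$ are polynomials in $1/\beta$. The denominators in
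$G-G'$ are powers of $\beta$, except in
\[
G_0((2,a),(3,c))=-\frac{\alpha\,d_2(a)d_3(c)}{a-c-c\alpha}.
\]
This is regular at $\alpha=0$, even when $a=c$. So it suffices to prove that
$S_1\exp G'$ is regular at $\alpha=0$.

\subsection{Target $\psi$ classes}
Consider rubber maps to $\bP^1$ with possibly disconnected domain and total
$\chi>0$. Call one end of the target \emph{near}, and let $\psi$ be its
cotangent line class. Push forward $\psi^k$ times the virtual class to the
moduli of curves. Gluing the points over the near end to the legs of kind $1$,
with the product of the contact orders as a factor, defines an operator
$Q_k^\chi$ on $\cF$. A trivial cylinder of degree $b$ has $b$ automorphisms, so
it acts as the identity. By (D5), $\sum_\chi s^\chi Q_0^\chi=D_1(s)$.

A rubber map has $\chi$ branch points. On the space of targets with their
branch points, $\psi$ is the sum of the boundary divisors weighted by
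$\chi''/\chi$, where $\chi''$ is the number of branch points on the far
component \cite[Section 2.2]{BSSZ}. On such a divisor the virtual class splits
by the degeneration formula \cite{Li}, and $\psi$ restricts to the class $\psi$
of the near factor. Hence
\[
\chi\,Q_k^\chi=\sum_{\chi'+\chi''=\chi}\chi''\,Q_0^{\chi''}Q_{k-1}^{\chi'}
\qquad(k\ge1).
\]
So $1+\sum_{k,\chi}s^\chi(-\alpha)^{-k-1}Q_k^\chi$ solves \eqref{eqn:S}, and
\begin{equation}\label{eqn:rubber}
S_1=1+\sum_{k,\chi}(-\alpha)^{-k-1}Q^\chi_k .
\end{equation}
In other words, $S_1-1$ attaches rubber with the insertion $1/(-\alpha-\psi)$.

\subsection{The moduli space and the obstruction bundle}
Fix a disjoint union of types, each with a leg of kind $1$. Let $M$ be the
moduli space of relative stable maps to $(\bP^1,\infty)$ with this domain type.
A leg $(1,b)$ is a relative point of contact order $b$, and the other legs are
ordinary marked points.

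Let a torus of rank two act on $\bP^1$ and on $L=\mathcal O(-1)$, with weight
$\alpha$ on $T_0\bP^1$ and weight $\beta$ on $L_0$. For the moment $\alpha$ and
$\beta$ are independent. The weight on $L_\infty$ is $\alpha+\beta$. Let $W$ be
the vector bundle on $M$ with fibre $H^1(C,f^*L)$, where $f:C\to\bP^1$ is the
map obtained by contracting the rubber. For integers $k_i\geq0$, consider
\[
e(W)\prod_{\text{components}}\La_g(-\alpha-\beta)
\prod_{i}\big(-\beta\,\mathrm{ev}_i^*[0]\,\psi_i^{k_i}\big)\cap[M]^{\rm vir},
\]
where $i$ runs over the ordinary marked points. Since $M$ is proper, the
push-forward of this class to the product of the moduli spaces of curves is a
polynomial in $\alpha$ and $\beta$.

Now set $\beta=-1-\alpha$, multiply by
$\prod_id_{j_i}(b_i)\,b_i^{k_i}w_{j_i}^{-k_i-2}$, and sum over the $k_i$. Each
term has coefficients in $\bQ[[\alpha]]$, because $j_i\in\{2,3\}$. On each of
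the finitely many fixed loci which contribute, $\psi_i$ is nilpotent or is a
rational multiple of $\alpha$. By the localization formula, the sum therefore
converges $\alpha$-adically. Its limit $\Theta$ has coefficients in
$\bQ[[\alpha]]$.

\subsection{Sum over fixed loci}
We compute $\Theta$ by relative virtual localization \cite{GV}. A fixed map
consists of pieces contracted to $0$, totally ramified covers of $\bP^1$ called
edges, and possibly a rubber map over $\infty$. The classes
$\mathrm{ev}_i^*[0]$ force the ordinary marked points to lie over $0$.

A connected piece over $0$ of genus $g$, together with its edges of degrees
$\nu_e$ and their automorphisms, contributes
\begin{multline*}
\frac{\La_g(\alpha)\La_g(\beta)\La_g(1)}{\alpha\beta}
\prod_e\left(\frac{\alpha\beta}{\alpha/\nu_e-\psi_e}\cdot
\frac{\nu_e^{\nu_e-1}}{\nu_e!\,\alpha^{\nu_e}}
\prod_{k=1}^{\nu_e-1}\Big(\beta+\frac{k\alpha}{\nu_e}\Big)\right)\\
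\times\prod_i\frac{-\alpha\beta\,d_{j_i}(b_i)}{w_{j_i}(w_{j_i}-b_i\psi_i)} .
\end{multline*}
This includes the unstable pieces, with the conventions preceding
\eqref{eqn:G0}. Since $\nu\beta+k\alpha=-(\nu+(\nu-k)\alpha)$, the factor of
an edge of degree $\nu$ equals
\[
(-1)^\nu\,\frac{-\alpha\beta\,d_1(\nu)}{\alpha(\alpha-\nu\psi_e)} .
\]
So the piece contributes $(-1)^{g-1+\sum\nu_e}G_g$, where the edges are
labelled $(1,\nu_e)$.

If there is a rubber map, it is glued on with the factor
$\prod_e\nu_e/(-\alpha-\psi)$. The weight on $L_\infty$ is now $-1$. So a
rubber component of genus $h$ meeting $\ell$ edges contributes in addition
\[
(-1)^{\ell-1}\La_h(-1)\La_h(1)=(-1)^{h-1+\ell}.
\]

The exponents of all these signs add up to $|\mu^1|+\sum(g-1)$, where the sum
is over the connected components of the whole domain. This number is the same
for every fixed locus. By \eqref{eqn:rubber}, $\pm\Theta$ is therefore the
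coefficient of the chosen type in $S_1\exp G'$. Hence that coefficient is
regular at $\alpha=0$. \qed

\end{document}
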